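\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\D}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\EE}{{\mathbb E}}

\begin{document}

\title{Sampling and counting acyclic colorings of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a graph with $n$ vertices and maximum degree $\D\ge3$. We prove that, with $q\ge 11(\D-1)$ colors, the Markov chain that recolors all the edges at a random vertex mixes in $O(n\log n)$ steps on the acyclic edge colorings of $G$. These colorings can therefore be sampled and approximately counted in polynomial time for every fixed $\D$. For $q\ge 40(\D-1)$ we obtain algorithms whose running time is polynomial in $\D$ as well. The linear order is the best possible, and the general sampling versions of the Lov\'asz Local Lemma do not apply below order $\D^2$. We further prove that vertex colorings behave in the opposite way. Although $O(\D^{4/3})$ colors suffice for an acyclic coloring and $O(\D^{3/2})$ for a star coloring, approximating the number of such colorings is NP-hard for all large $q\le c\D^2$, where $c>0$ is an absolute constant.
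\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is a simple graph with $n$ vertices, $m\ge1$ edges and maximum degree at most $\D$. A coloring of the edges, or of the vertices, is {\it proper} if adjacent edges, or adjacent vertices, get different colors. A proper coloring is {\it acyclic} if every cycle carries at least three colors. A proper vertex coloring is a {\it star coloring} if every path on four vertices carries at least three colors. We write $a'(G)$, $a(G)$ and $\chi_s(G)$ for the least number of colors in an acyclic edge coloring, an acyclic vertex coloring and a star coloring. An {\it almost uniform sampler} outputs a coloring whose law is within a given $\e$ of the uniform law in total variation. An {\it approximation scheme} outputs the number of colorings within a factor $1\pm\e$, with probability at least $3/4$.

The bounds $a'(G)=O(\D)$ and $a(G)=O(\D^{4/3})$ are due to Alon, McDiarmid and Reed \cite{AMR}, and $\chi_s(G)=O(\D^{3/2})$ to Fertin, Raspaud and Reed \cite{FRR}. All three come from the Lov\'asz Local Lemma. Using its cluster expansion version \cite{BFPS}, Ndreca, Procacci and Scoppola \cite{NPS} showed that
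$$
a'(G)\le\lceil 9.62(\D-1)\rceil,\quad a(G)\le\lceil 6.59\D^{4/3}+3.3\D\rceil,\quad \chi_s(G)\le\lceil 4.34\D^{3/2}+1.5\D\rceil .
$$
The first constant was later lowered to $4$ in \cite{EP} and to $3.569$ in \cite{FLP}, and again in \cite{KLS}. It is conjectured that $a'(G)\le\D+2$ \cite{F,ASZ}. The algorithmic local lemma \cite{MT,HSS} finds such colorings efficiently, but its output is not uniformly distributed.

The local lemma is closely tied to statistical mechanics \cite{SS}, where the natural objects are the uniform measure on all solutions and the number of solutions. Whether these are computationally accessible when the local lemma applies has been much studied since the work of Moitra \cite{M}. If the bad events have probability $p$ and dependency degree $d$, existence needs only $pd\lesssim1$. The general counting and sampling theorems need $pd^2\lesssim 1$; see \cite{LWY,JMP,A} for the most recent ones. In general this loss cannot be avoided \cite{GGW}.

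For acyclic edge colorings with $q$ colors, the 4-cycles alone give $p\approx q^{-2}$ and $d\approx\D^2$. So these theorems do not apply unless $q$ has order $\D^2$, even if one disregards the long cycles, whose constraints involve unboundedly many edges. Recoloring one edge at a time meets the same barrier, since an acyclic coloring of the other edges may leave none of $\D(\D-1)$ colors available for an edge. To our knowledge no sampler with $o(\D^2)$ colors was known.

In this paper we show that $O(\D)$ colors suffice. The key observation is that, although an edge can be blocked, a whole vertex cannot. Whatever the coloring of $G-v$, the colors of the edges at $v$ are subject only to pairwise conflicts, and these satisfy the local lemma with room to spare. We also show that for acyclic and star vertex colorings the barrier at $\D^2$ is real. Our results do not improve the known upper bounds on $a'(G)$, and they leave the conjecture $a'(G)\le\D+2$ open.

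Section 2 contains a counting form of the local lemma (Theorem 1), a new stability estimate (Theorem 2) and our results on colorings (Theorem 3). Theorems 1 and 2 are proved in Section 3, and Theorem 3 in Section 4.

\section{The counting lemma, the stability lemma, and results}

Put $D=\D-1$. An {\it $\ell$-system} consists of a set $S$ of at most $D+1$ {\it sites}, a list $L_e$ of at least $\ell D$ colors for each site $e$, and a set of {\it links}, as follows. An {\it option} is a pair $(e,a)$ with $a\in L_e$. A link joins two options at different sites, and each option is in at most $D$ links. Two options at different sites {\it conflict} if they have the same color or are linked. Thus an option conflicts with at most $2D$ others.

A {\it choice} on $U\subseteq S$ selects one option at each site of $U$, with no two in conflict. Let $Z(U)$ be the number of choices on $U$, with $Z(\emptyset)=1$, and let $\mu$ be the uniform measure on the choices on $S$.

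The first statement is an instance of the counting argument of Rosenfeld \cite{R} and of Wanless and Wood \cite{WW}.

\begin{theorem}\label{count}
Suppose that $\rho>1$ and $(1+\rho)/\ell\le 1-1/\rho$. In every $\ell$-system,
\begin{equation}\label{ratio}
Z(U)\ge \frac{|L_e|}{\rho}\,Z(U\setminus\{e\})\qquad\text{for all } e\in U\subseteq S .
\end{equation}
Consequently, the $\mu$-probability of selecting prescribed options at distinct sites $e_1,\dots,e_k$ is at most $\prod_i\rho/|L_{e_i}|$.
\end{theorem}

The hypothesis holds for $(\ell,\rho)=(10,1.3)$ and for $(\ell,\rho)=(39,1.1)$.

We next estimate how far $\mu$ moves when some constraints are dropped. A system $\Sigma'$ {\it relaxes} a system $\Sigma$ with the same sites if its lists contain those of $\Sigma$, and any two options of $\Sigma$ that are linked in $\Sigma'$ are also linked in $\Sigma$. Write $W(\mu,\mu')$ for the least expected number of sites at which the two samples differ, over all couplings of $\mu$ and $\mu'$. This is a metric.

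\begin{theorem}\label{stab}
Let $\Sigma$ and $\Sigma'$ be $10$-systems, with uniform measures $\mu$ and $\mu'$, such that $\Sigma'$ relaxes $\Sigma$. Let $s_1$ be the number of options of $\Sigma'$ that are not options of $\Sigma$. Let $s_2$ be the number of pairs of options of $\Sigma$ that conflict in $\Sigma$ but not in $\Sigma'$. Then, with $p=0.13/D$,
$$
W(\mu,\mu')\le 2.5\,(s_1p+2s_2p^2).
$$
\end{theorem}

\noindent{\bf Remark}. Conditioning on a few sites can empty the list of another site, so the usual single-site criteria do not give Theorem \ref{stab}. We use instead the exchange of two independent samples, in the manner of van den Berg's disagreement percolation \cite{vdB}. It needs only the unconditional bound of Theorem \ref{count}.

\medskip
The {\it vertex dynamics} is the following Markov chain on the acyclic edge colorings of $G$ with colors $1,\dots,q$. Pick a vertex $v$ uniformly at random. Then recolor all the edges at $v$, uniformly among the ways that give an acyclic coloring. The chain is symmetric, so the uniform measure is stationary.

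\begin{theorem}\label{main}
Let $\D\ge3$. There are absolute constants $c>0$ and $q_0$ for which the following hold.
\begin{itemize}
\item[(a)] If $q\ge11(\D-1)$, then from any initial coloring the vertex dynamics is within $\e$ of uniform, in total variation, after $\lceil 3n\ln(m/\e)\rceil$ steps.
\item[(b)] If $q\ge11(\D-1)$, acyclic edge $q$-colorings have an almost uniform sampler and an approximation scheme with running time $1.3^{\D}\,{\rm poly}(n,q,1/\e)$.
\item[(c)] If $q\ge40(\D-1)$, both exist with running time ${\rm poly}(n,q,1/\e)$, where the polynomial does not depend on $\D$.
\item[(d)] If $q_0\le q\le c\D^2$, it is NP-hard to approximate within a factor $e^{n/\D}$ the number of acyclic vertex $q$-colorings of $n$-vertex graphs of maximum degree at most $\D$.
\item[(e)] The same hardness holds for the number of star $q$-colorings.
\end{itemize}
\end{theorem}

\noindent{\bf Remark}. With fewer than $\D$ colors there may be no proper edge coloring, so the order of $q$ in (a)--(c) is optimal. We do not claim that the constants $11$ and $40$ are. The proofs of (a)--(c) apply unchanged when each edge has its own list of $q$ colors. For large $\D$, items (d) and (e) cover the numbers of colors in the bounds of \cite{NPS}, and they rule out polynomial-time approximation schemes there unless ${\rm NP}={\rm RP}$. We do not know whether $O(\D^2)$ colors make these two counting problems tractable.

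\section{Proof of Theorems \ref{count} and \ref{stab}}

\subsection{Proof of Theorem \ref{count}}

We use induction on $|U|$. Put $U'=U\setminus\{e\}$ and consider the $|L_e|Z(U')$ ways of adding an option at $e$ to a choice on $U'$. At most $DZ(U')$ of them repeat a color. For a given link between an option at $e$ and an option at $f\in U'$, the number of ways that contain this link is at most $Z(U'\setminus\{f\})$. By induction this is at most $\rho Z(U')/(\ell D)$. There are at most $|L_e|D$ such links. Hence
$$
Z(U)\ge |L_e|\,Z(U')\Big(1-\frac1\ell-\frac\rho\ell\Big)\ge\frac{|L_e|}{\rho}\,Z(U').
$$
For the last assertion, at most $Z(S\setminus\{e_1,\dots,e_k\})$ choices contain the prescribed options, and we apply (\ref{ratio}) $k$ times. $\Box$

\subsection{Proof of Theorem \ref{stab}}

Here $\rho=1.3$. Call a {\it defect} any of the $s_1$ options or $s_2$ pairs in the statement. A choice of $\Sigma'$ is a choice of $\Sigma$ exactly when it contains no defect. Say that two options of $\Sigma'$ {\it clash} if they conflict in $\Sigma'$, or if both are options of $\Sigma$ and conflict in $\Sigma$. For two options of $\Sigma$, clashing is the same as conflicting in $\Sigma$. So every option of $\Sigma'$ clashes with at most $2D$ options of $\Sigma$.

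Take independent samples $X$ from $\mu$ and $Y$ from $\mu'$. Let $B$ be the set of sites used by the defects contained in $Y$. Let $\Gamma$ be the graph on $S$ in which $e$ and $f$ are adjacent if $X_e$ clashes with $Y_f$ or $Y_e$ clashes with $X_f$. Let $C$ be the union of the components of $\Gamma$ that meet $B$. Exchange the two samples outside $C$:
$$
(X'_e,Y'_e)=(X_e,Y_e)\ \text{ for } e\in C,\qquad (X'_e,Y'_e)=(Y_e,X_e)\ \text{ for } e\notin C .
$$

No edge of $\Gamma$ leaves $C$, and all the defects of $Y$ lie inside $C$. Therefore $X'$ is a choice of $\Sigma$, $Y'$ is a choice of $\Sigma'$, and $Y'$ has the same defects as $Y$. The graph of the pair $(X',Y')$ agrees with $\Gamma$ inside $C$. It also has no edge leaving $C$, because two options of $X$ never clash, and two options of $Y$ clash only when they form a defect.

Thus $(X',Y')$ has the same set $C$, and the exchange is an involution. It preserves the uniform measure $\mu\times\mu'$, so $Y'$ has law $\mu'$. Since $X$ and $Y'$ agree outside $C$,
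$$
W(\mu,\mu')\le\EE|C| .
$$

Every site of $C$ is the end of a path $e_0,e_1,\dots,e_k$ of $\Gamma$, with $k\ge0$, whose only site in $B$ is $e_0$. Such a path is certified by a defect of $Y$ that uses $e_0$ and, for each $i<k$, by an option at $e_i$ in one sample that clashes with an option at $e_{i+1}$ in the other. The latter is an option of $\Sigma$, since $e_{i+1}\notin B$. If the defect has a second site, that site is in $B$ and so is not on the path.

Give an option at $e$ the weight $\rho/|L_e|$ when it is prescribed for $X$, and $\rho/|L'_e|$ when it is prescribed for $Y$, where $L'_e$ is the list in $\Sigma'$. Each weight is at most $p$, and the weights of all the options at one site in one sample add up to $\rho$. By Theorem \ref{count} and independence, the probability of a certificate is at most the product of the weights of the entries it prescribes.

We sum these products along the path. The defect and the site $e_0$ contribute at most $s_1p+2s_2p^2$. On reaching $e_i$, exactly one of $X_{e_i},Y_{e_i}$ has been prescribed. The path leaves either from that entry, at no cost, or from the other one, at total weight $\rho$. The clashing option, which determines $e_{i+1}$, has total weight at most $2Dp$. So each step contributes at most
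$$
(1+\rho)\,2Dp=2.3\times0.26=0.598 .
$$
Since $\sum_{k\ge0}0.598^k<2.5$, the theorem follows. $\Box$

\section{Proof of Theorem \ref{main}}

A {\it partial coloring} will mean an acyclic edge $q$-coloring of some of the edges of $G$.

\subsection{Proof of item (a): mixing of the vertex dynamics}

We use path coupling \cite{BD}, in the block form that goes back to Dobrushin and Shlosman \cite{DS}. Blocks formed by the edges at a vertex have been used before for proper edge colorings, for instance in \cite{DHP}.

Given a partial coloring $\s$ and a vertex $v$, we define a system $\Sigma_v(\s)$ that depends only on the restriction of $\s$ to $G-v$.
\begin{itemize}
\item The sites are the edges $vx$.
\item The list of $vx$ consists of the colors that do not appear at $x$ in $G-v$.
\item Options $(vx,a)$ and $(vy,b)$, with $x\ne y$ and $a\ne b$, are linked if $G-v$ contains a path from $x$ to $y$ colored $b,a,\dots,b,a$.
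\end{itemize}
The choices of this system are exactly the colorings of the edges at $v$ that, together with $\s$ on $G-v$, form a partial coloring.

Each list has at least $q-D\ge10D$ colors. Now fix an option $(vx,a)$. There are at most $D$ colors $b$ at $x$ in $G-v$. For each of them there is one maximal path in $G-v$ that starts at $x$ and is colored $b,a,b,\dots$. A linked option $(vy,b)$ must have $y$ at the other end of this path, because $b$ does not appear at $y$. So each option is in at most $D$ links, and $\Sigma_v(\s)$ is a $10$-system. By Theorem \ref{count} it has a choice. Let $\mu_v^\s$ be its uniform measure.

\begin{lemma}\label{one}
If $\s'$ is obtained from a partial coloring $\s$ by uncoloring one edge $g$, then
$$
\sum_{v\in V}W(\mu_v^{\s},\mu_v^{\s'})\le 0.819 .
$$
\end{lemma}

\noindent{\bf Proof}. The two ends of $g$ contribute zero. For every other $v$, the system $\Sigma_v(\s')$ relaxes $\Sigma_v(\s)$. Let $s_1(v)$ and $s_2(v)$ be as in Theorem \ref{stab}, and put $a=\s(g)$. A new option has the form $(vx,a)$ with $x$ an end of $g$. Hence $\sum_v s_1(v)\le2D$.

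A pair counted by $s_2(v)$ is linked by a path $Q$ in $G-v$ that contains $g$ and is colored with $a$ and one other color $b$. Each end of $Q$ misses one of these colors in $G-v$, so $Q$ is the whole $\{a,b\}$-component of $g$ in $G-v$. Thus $v$ and $b$ determine the pair. Since $Q$ has at least two edges, $b$ appears at an end of $g$.

Fix $b$, and let $P$ be the $\{a,b\}$-component of $g$ in $G$. It is a path, because $\s$ is acyclic. As $Q$ is a component of $P-v$, it contains an end $z$ of $P$ together with the edge of $P$ at $z$. Then $z$ is an end of $Q$, so $v$ is a neighbor of $z$ other than its neighbor on $P$. This leaves at most $D$ vertices $v$ for each end of $P$. If $b$ appears at only one end of $g$, then the other end of $g$ is an end of $P$ lying in $Q$, and we may take it as $z$.

So the number of vertices $v$ for a given $b$ is at most $D$ times the number of ends of $g$ at which $b$ appears. Summing over $b$ gives $\sum_v s_2(v)\le 2D^2$. By Theorem \ref{stab}, the sum in the lemma is at most
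$$
2.5\,(2Dp+4D^2p^2)=2.5\,(0.26+0.0676)=0.819 .\qquad\Box
$$

\medskip
Let $\s$ and $\tau$ be acyclic colorings of all of $E$ that differ on $h$ edges, of which $h_v$ are at $v$. We can pass from $\s$ to $\tau$ by uncoloring these edges one by one and then giving them their $\tau$-colors one by one. Every intermediate state is a restriction of $\s$ or of $\tau$, and so is a partial coloring. Lemma \ref{one} and the triangle inequality give $\sum_vW(\mu_v^\s,\mu_v^\tau)\le 1.638\,h$.

Update the same random vertex in both colorings, using an optimal coupling. Since $\sum_vh_v=2h$, the expected number of edges on which they then differ is
$$
\frac1n\sum_{v\in V}\big(h-h_v+W(\mu_v^\s,\mu_v^\tau)\big)\le h-\frac{2h-1.638\,h}{n}\le\Big(1-\frac1{3n}\Big)h .
$$
Start one copy from the given coloring and the other from the uniform measure. After $T$ steps they differ with probability at most $me^{-T/(3n)}$, which proves (a). $\Box$

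\medskip
\noindent{\bf Remark}. Here is the example of a blocked edge mentioned in the Introduction. Let $uv$ be uncolored. For $1\le i\le D$ add edges $ux_i$ and $vy_i$ of color $b_i$. Join $x_i$ to $y_i$ by $D$ internally disjoint paths colored $a_{ij},b_i,a_{ij}$, for $1\le j\le D$, where all the colors named are distinct. This is a partial coloring, and none of its $D+D^2$ colors can be given to $uv$.

\subsection{Proof of item (b): sampling and counting for bounded $\D$}

The system $\Sigma_v(\s)$ is computed in polynomial time by following two-colored paths. To sample from $\mu_v^\s$, pick independent uniform options at the sites, and repeat until there is no conflict. By (\ref{ratio}), each trial succeeds with probability at least $1.3^{-\D}$. An initial coloring is obtained from the empty one by updating every vertex once. Together with (a), this gives the sampler. The rare runs that take too long are aborted, and their probability is included in the error.

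For counting we use the standard product of ratios \cite{JVV,J}. Let $G_i$ consist of $V$ and the first $i$ edges $e_1,\dots,e_i$. Let $A_i$ be its number of acyclic edge $q$-colorings, so that $A_0=1$. Then
$$
r_i=\frac{A_i}{qA_{i-1}}
$$
is the probability that a uniform acyclic coloring of $G_{i-1}$ and an independent uniform color for $e_i$ form an acyclic coloring of $G_i$.

Let $v$ be an end of $e_i$. Apply (\ref{ratio}) at the site $e_i$ of the system at $v$ in $G_i$, and sum over all acyclic colorings of $G_i-v$. This gives
$$
r_i\ge\frac{q-D}{1.3\,q}>\frac23 .
$$
Estimate each $r_i$ from $O(m/\e^2)$ independent samples, each with total variation error a small multiple of $\e/m$. By Chebyshev's inequality, the product of the estimates gives $A_m=q^m\prod_ir_i$ within a factor $1\pm\e$ with probability at least $3/4$. $\Box$

\subsection{Proof of item (c): sampling and counting for arbitrary $\D$}

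Now every $\Sigma_v(\s)$ is a $39$-system. Take $\rho=1.1$ and $p=\rho/(39D)$. It suffices to sample from the uniform measure of a $39$-system, with any total variation error $\e'$, in time polynomial in $\D$, $q$ and $1/\e'$. Indeed, the algorithms of (b) make polynomially many updates, and the errors add up.

Fix a nonempty set $U$ of sites, an ordering of $U$, and an integer $k\ge1$. Let $\mu_U$ be uniform on the choices on $U$. For choices $\xi,\xi'$ on $U$, let $\Gamma(\xi,\xi')$ be the graph on $U$ in which $e$ and $f$ are adjacent if $\xi_e$ conflicts with $\xi'_f$ or $\xi'_e$ conflicts with $\xi_f$. Sites where $\xi$ and $\xi'$ agree are isolated. Call $\xi$ and $\xi'$ {\it close} if the set $C$ on which they differ is connected in this graph and $1\le|C|\le k$. For close pairs put
\begin{equation}\label{P}
P(\xi,\xi')=\frac{1}{2|U|}\prod_{e\in C}\frac1{4|L_e|}.
\end{equation}
Put $P(\xi,\xi')=0$ for the other pairs of distinct choices, and let the chain stay at $\xi$ with the remaining probability.

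\medskip
\noindent{\it Step 1: $P$ is a symmetric lazy chain that can be simulated in polynomial time.}
With probability $1/2$ do nothing. Otherwise pick a uniform site, give it a uniform new option, and put it in a queue. Process each site $e$ of the queue as follows.
\begin{itemize}
\item[I.] Append, in order, all the sites not yet queued whose old option conflicts with the new option of $e$. Give each of them a uniform new option.
\item[II.] List the options that conflict with the old option of $e$, and pad the list with blanks to length $2D$. Draw $j\ge0$ with probability $2^{-j-1}$, and then draw $j$ independent uniform entries of the list. Each entry becomes the new option of its site, which is appended to the queue.
\end{itemize}
Stay at $\xi$ if a blank or an already queued site is drawn, or if more than $k$ sites are reached.

For $\xi'$ close to $\xi$, define the {\it standard run} as follows. It starts at the first site of $C$ and takes all its new options from $\xi'$. In II it draws, in order, exactly those options of $\xi'$ at sites not yet queued that conflict with $\xi_e$. By connectivity this run visits precisely $C$. The numbers $j$ add up to less than $|C|$, and $2D\le|L_e|$ for all $e$. So the probability $\pi$ of the standard run is at least $2P(\xi,\xi')$.

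If the run performed is the standard run of a choice $\xi'$ close to $\xi$, move to $\xi'$ with probability $2P(\xi,\xi')/\pi$. Otherwise stay at $\xi$. This realizes (\ref{P}).

\medskip
\noindent{\it Step 2: components are small.}
Let $X,Y$ be independent with law $\mu_U$. A component of $\Gamma(X,Y)$ with more than $k$ sites contains a tree with $k$ edges. There are at most $4^k$ rooted plane trees with $k$ edges, and $|U|$ possible root sites.

We sum weights as in the proof of Theorem \ref{stab}, now prescribing both options at each site of the tree. The root contributes $\rho^2$. For each further site we select one of the two options of its parent, then a conflicting option in the other sample, and then the second option at the new site. This contributes at most $2\cdot2Dp\cdot\rho$. Since $16Dp\rho=16\rho^2/39<1/2$,
\begin{equation}\label{tail}
\Prob(\text{some component has more than $k$ sites})\le 2|U|\,2^{-k}=:\delta .
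\end{equation}

\medskip
\noindent{\it Step 3: a weak Poincar\'e inequality} (in the sense of \cite{RW}).
Let $f$ take values in $[0,1]$. Exchanging $X$ and $Y$ on one component $C$ preserves both their joint law and $\Gamma(X,Y)$. Write $X^C$ for the resulting first sample.

Condition on the orbit of $(X,Y)$ under all these exchanges. Then $X$ is a uniform point of a discrete cube, and $Y$ is the opposite point. The Poincar\'e inequality on the cube gives, conditionally,
$$
\tfrac12\,\EE\big(f(X)-f(Y)\big)^2\le2\,\Var f(X)\le\tfrac12\sum_C\EE\big(f(X)-f(X^C)\big)^2 .
$$
We use this on the orbits whose components all have at most $k$ sites, and we use (\ref{tail}) on the others.

Let $\xi,\xi'$ be close and differ on $C$. By Theorem \ref{count}, the probability that $X=\xi$ and that $Y$ agrees with $\xi'$ on $C$ is at most
$$
\mu_U(\xi)\prod_{e\in C}\frac{\rho}{|L_e|}\le\Lambda\,\mu_U(\xi)P(\xi,\xi'),\qquad\text{where }\Lambda=2|U|\,5^k .
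$$
Since $\Var f=\frac12\EE(f(X)-f(Y))^2$, we obtain
$$
\Var f\le\delta+\Lambda\,{\cal E}(f),\qquad {\cal E}(f)=\tfrac12\sum_{\xi,\xi'}\mu_U(\xi)P(\xi,\xi')\big(f(\xi)-f(\xi')\big)^2 .
$$

As $P$ is symmetric and lazy, $\Var f-\Var Pf\ge{\cal E}(f)$. Iterating gives
$$
\Var P^tf\le\delta+(1-1/\Lambda)^t .
$$
Given $\eta\in(0,1)$, take the least $k$ with $\delta\le\eta^2/2$, and take $t=\lceil\Lambda\ln(2/\eta^2)\rceil$. Then $t$ is polynomial in $\D$ and $1/\eta$, and
\begin{equation}\label{warm}
\|P^tf-\mu_U(f)\|_{L^1(\mu_U)}\le\eta\qquad\text{for all $f$ with }0\le f\le1 .
\end{equation}

\medskip
\noindent{\it Step 4: adding one site.}
Given a choice on $U$ and a site $e\notin U$, make up to $R$ attempts. In each attempt, run $t$ steps of $P$, pick a uniform option at $e$, and stop if it causes no conflict. Report failure if no attempt succeeds.

Suppose that the input has law $\mu_U$. Before each attempt, the runs that have not stopped form a measure whose density with respect to $\mu_U$ lies in $[0,1]$. By (\ref{warm}), after the $t$ steps this measure is within $\eta$, in $L^1$, of a multiple of $\mu_U$. So the output of the attempt is within $\eta$ of a multiple of $\mu_{U\cup\{e\}}$.

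By (\ref{ratio}), an attempt made from $\mu_U$ fails with probability at most $1-1/\rho=1/11$. So all $R$ attempts fail with probability at most $11^{-R}+2\eta$. Hence the output is within $(R+2)\eta+11^{-R}$ of $\mu_{U\cup\{e\}}$ in total variation.

Begin with a uniform option at one site, and add the other sites one at a time. The errors add up over at most $D$ additions. Taking $R=O(\ln(\D/\e'))$ and $\eta=\e'/(2\D(R+2))$ completes the proof. $\Box$

\subsection{Proof of item (d): acyclic vertex colorings}

We use the following known result \cite{AK,BK}. There is an $\e_0>0$ such that, for cubic graphs on $N_0$ vertices, it is NP-hard to approximate the minimum size of a vertex cover within an additive error $\e_0N_0$, and likewise the maximum size of a cut.

Let $F$ be a triangle-free graph with $N$ vertices and maximum degree at most $18$. Let $\tau_a(F)$ be the least size of a set $T$ of pairs of vertices at distance two such that, for every 4-cycle $u_1u_2u_3u_4$, the set $T$ contains $\{u_1,u_3\}$ or $\{u_2,u_4\}$. Define $\tau_s(F)$ in the same way, with paths $u_1u_2u_3u_4$ in place of 4-cycles.

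For any graph $J$, form $J[t]$ by replacing each vertex with a clique of size $t$ and each edge with a complete bipartite graph.

\begin{lemma}\label{blow}
Fix $\kappa\ge1$, let $q$ be large in terms of $\kappa$, and put $t=\lceil\sqrt{\kappa q}\,\rceil$. Let $P_a$ be the probability that a uniformly random assignment of $q$ colors to the vertices of $F[t]$ is an acyclic coloring. Then
$$
\Big|\ln P_a+\frac{t^2}{q}\Big(\frac N2+|E(F)|+\tau_a(F)\Big)\Big|\le 110\,N .
$$
The same holds for the probability $P_s$ of a star coloring, with $\tau_s$ in place of $\tau_a$.
\end{lemma}

\noindent{\bf Proof}. All the terms $o(1)$ below refer to $q\to\infty$ and are uniform in $F$. For a set $T$ of pairs at distance two, add these pairs to $F$ as edges, and put $G_T=(F+T)[t]$. This graph has maximum degree at most $\D'=325t$. Its number of edges $m_T$ satisfies
$$
\frac{m_T}{q}=\frac{t^2}{q}\Big(\frac N2+|E(F)|+|T|\Big)-o(1)N .
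$$

{\it Upper bound.} Given an acyclic coloring of $F[t]$, let $T$ consist of the pairs at distance two whose cliques have no color in common. The coloring is proper on $G_T$. Moreover $|T|\ge\tau_a(F)$, since a 4-cycle of $F$ with neither diagonal in $T$ would yield a two-colored 4-cycle of $F[t]$. For a star coloring we get $|T|\ge\tau_s(F)$ in the same way.

Now fix $T$ and insert the edges of $G_T$ one at a time. Consider a uniform proper coloring of the graph built so far, and condition on all the colors except those at the two ends of the next edge. These two colors are independent and uniform on sets that share at least $q-2\D'$ colors. So they coincide with probability at least $(q-2\D')/q^2$. Hence a random assignment is proper on $G_T$ with probability at most
$$
\exp\big(-m_T/q+2\D'm_T/q^2\big)=\exp\big(-m_T/q+o(1)N\big).
$$
There are at most $2^{153N}$ sets $T$, and $153\ln2<107$. This gives the upper bound.

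{\it Lower bound.} Let $T$ attain $\tau_a(F)$, or $\tau_s(F)$ in the star case. Call a coloring of a vertex set $U$ {\it good} if it is proper on $G_T[U]$ and no color appears on three vertices that are pairwise within distance four in $F[t]$. Let $Z^*(U)$ be the number of good colorings of $U$. A ball of radius four has at most $K=19^4t$ vertices. We claim that, for $x\in U$,
\begin{equation}\label{good}
Z^*(U)\ge\big(q-\deg_U(x)-2K^2/q\big)\,Z^*(U\setminus\{x\})\ge\frac q2\,Z^*(U\setminus\{x\}),
\end{equation}
where $\deg_U$ is the degree in $G_T[U]$.

The second inequality holds for large $q$, since $K^2/q$ is bounded. For the first, consider extending a good coloring of $U\setminus\{x\}$ to $x$. At most $\deg_U(x)$ colors make it improper. An extension that creates a forbidden triple $\{x,y,z\}$ is determined by $y$, $z$ and its restriction to $U\setminus\{x,y\}$. By induction, there are at most $K^2(2/q)Z^*(U\setminus\{x\})$ such extensions. This proves (\ref{good}).

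Multiply (\ref{good}) along an ordering of all the vertices, and use $\ln(1-y)\ge-y-y^2$ for small $y\ge0$. We find that a random assignment is good with probability at least $\exp(-m_T/q-o(1)N)$.

A good coloring has no two-colored cycle of length at least six. Suppose that it has a two-colored path $x_1x_2x_3x_4$. Then $x_1,x_3$ are nonadjacent, and so are $x_2,x_4$. It follows that the four vertices lie in distinct cliques, corresponding to a path $u_1u_2u_3u_4$ of $F$, and that neither $\{u_1,u_3\}$ nor $\{u_2,u_4\}$ is in $T$. In the star case this contradicts the choice of $T$. In the acyclic case it does so whenever $x_4x_1$ is an edge. So every good coloring is of the required kind. $\Box$

\medskip
The graph $F[t]$ has $n=Nt$ vertices and maximum degree less than $19t$. This is at most $\D$ if $q\le\D^2/(38^2\kappa)$, and then $n/\D\le N$. By Lemma \ref{blow}, approximating its number of acyclic colorings within a factor $e^{n/\D}$ determines $\tau_a(F)$ within $111N/\kappa$. Likewise, approximating its number of star colorings determines $\tau_s(F)$.

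We may take $\kappa$ to be an arbitrarily large absolute constant. So for (d) and (e) it remains to show that $\tau_a(F)$ and $\tau_s(F)$ are NP-hard to approximate within $\e_1N$, for some absolute $\e_1>0$.

For $\tau_a$, start from a cubic graph $H_0$ on $N_0$ vertices and subdivide each edge twice. The resulting graph $H$ has girth at least $9$. Its vertex cover number ${\rm vc}(H)$ equals ${\rm vc}(H_0)+|E(H_0)|$. Build $F$ as follows.
\begin{itemize}
\item Take two copies $u^1,u^2$ of each vertex $u$ of $H$. Join $u^i$ to $w^j$, for all $i$ and $j$, whenever $uw\in E(H)$.
\item Call $\{x,y\}$ a {\it marked pair} if $x$ and $y$ are copies of two distinct vertices that have a common neighbor in $H$. For each marked pair, add a new vertex $h_{xy}$ adjacent to $x$ and $y$.
\end{itemize}
Then $F$ is triangle-free, has maximum degree at most $6+12=18$, and has $O(N_0)$ vertices. If $M$ is the number of marked pairs, we claim that
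$$
\tau_a(F)=M+{\rm vc}(H).
$$

A 4-cycle through $h_{xy}$ has $\{x,y\}$ as a diagonal. Since $H$ has no 4-cycle, every other 4-cycle has a diagonal $\{u^1,u^2\}$. Its second diagonal is then a marked pair, or a pair $\{w^1,w^2\}$ with $uw\in E(H)$. So the marked pairs, together with the pairs $\{u^1,u^2\}$ for $u$ in a vertex cover, contain a diagonal of every 4-cycle.

Conversely, each marked pair lies on a 4-cycle $x\,h_{xy}\,y\,u^1$. The diagonals of these $M$ cycles are all distinct, and none of them has the form $\{w^1,w^2\}$. The cycles $u^1w^1u^2w^2$ therefore require at least ${\rm vc}(H)$ further pairs. This proves the claim, and with it (d). $\Box$

\subsection{Proof of item (e): star colorings}

Let $b(H)$ denote the least number of uncut edges over all bipartitions of a graph $H$. Start from a cubic graph $H_0$ on $N_0$ vertices. Replace each edge $uv$ with a copy of the Heawood graph minus an edge $xy$, together with the edges $ux$ and $yv$. The Heawood graph is cubic and bipartite, and has girth six.

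The result $F$ is cubic, has girth at least six, and has $N=22N_0$ vertices. In the gadget for $uv$, the least possible number of uncut edges is $0$ if $u$ and $v$ are on different sides, and $1$ otherwise. Hence $b(F)=b(H_0)$. So it suffices to prove that
\begin{equation}\label{taus}
\tau_s(F)=\tfrac32N+b(F).
\end{equation}

There are $3N$ pairs at distance two, and each has a unique common neighbor. Given a set $T$ of such pairs, say that $u$ {\it claims} the edge $uw$ if some pair $\{w,w'\}$ of neighbors of $u$ is not in $T$. The condition defining $\tau_s$ says exactly that no edge is claimed by both its ends. Directing each claimed edge away from the vertex that claims it, we see that
$$
3N-\tau_s(F)=\max\sum_u\binom{d^+(u)}2 ,
$$
where the maximum is over all orientations of $F$ and $d^+$ is the out-degree.

Call $u$ {\it mixed} if $d^+(u)\in\{1,2\}$. Then $\binom{d^+(u)}2$ equals $d^+(u)-1$ if $u$ is mixed, and $d^+(u)$ otherwise. So the sum is $\frac32N$ minus the number of mixed vertices. It remains to check that the least possible number of mixed vertices is $b(F)$.

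Given a bipartition $(A,B)$, direct the cut edges from $A$ to $B$ and the other edges arbitrarily. A mixed vertex is then the head of an edge inside $A$ or the tail of an edge inside $B$. So there are at most as many mixed vertices as uncut edges.

Conversely, given an orientation, let $A$ consist of the vertices with $d^+\ge2$, and let $B$ consist of the others. An edge inside $A$ is the only edge entering its head, and an edge inside $B$ is the only edge leaving its tail. In both cases that vertex is mixed. So there are at most as many uncut edges as mixed vertices. This proves (\ref{taus}) and completes the proof of Theorem \ref{main}. $\Box$

\end{document}
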